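\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{cor}{Corollary}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Subspaces of building Grassmannians]{Subspaces of building Grassmannians and a Witt-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We describe the subspaces of a Grassmannian of a thick spherical building that are isomorphic to a Grassmannian whose node lies on no multiple bond. Unless this node is a branch node and the ambient geometry has type $\ty{E}_{7,7}$, $\ty{E}_{8,7}$ or $\ty{E}_{8,8}$, every such subspace comes from an isometric embedding of one building in a link of the other. For simply laced types, these subspaces are orbits of subsystem subgroups, and we classify them up to conjugacy. Over $\mathbb C$, each of the three exceptional geometries contains a subspace for which the conclusion fails.
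\end{abstract}

\section{Introduction}
The vertices of a given type in a spherical building form a point-line geometry called a {\it Grassmannian}, or a Lie incidence geometry \cite{Cohen,Shult,Tits}. Projective and polar spaces are examples, as are their Grassmannians in the classical sense. A {\it subspace} is a set of points containing every line which it meets at least twice. The points incident with a fixed flag form a subspace, which is again a Grassmannian. Such subspaces are called {\it parabolic}, but they are not the only Grassmannians occurring as subspaces.

In their paper on isometric embeddings of polar Grassmann graphs, Kwiatkowski and Pankov \cite[Section 1]{KP} ask whether one can determine all subspaces of building Grassmannians that are themselves building Grassmannians. The known answers concern particular types. Cooperstein, Kasikova and Shult \cite{CKS} proved Witt-type theorems for several geometries, including projective Grassmannians and half-spin geometries. Blok and Cooperstein \cite{BC} found the projective Grassmannians inside polar Grassmannians, and Cooperstein \cite{Coop1,Coop2} treated symplectic and unitary Grassmannians. Kasikova \cite{Kas} characterized parabolic subspaces by local properties and applied this to diagrams with three arms, including $\ty{D}_n$ and $\ty{E}_n$. Inclusions between exceptional long root geometries were determined by De Schepper, Sastry and Van Maldeghem \cite{DSV,DV}. For linear embeddings of classical complex Grassmannians see \cite{PT}.

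In this paper we consider all types at once. Let $X$ be a subspace of a Grassmannian $Y$, and suppose that $X$ is a Grassmannian whose node lies on no multiple bond. This covers all Grassmannians of types $\ty{A}_n,\ty{D}_n,\ty{E}_n$, the polar Grassmannians for all nodes but the last two, and the metasymplectic spaces. The ambient geometry $Y$ is arbitrary, and so are the underlying division rings.

The inclusion need not preserve the distance in the collinearity graph (Example \ref{ex-E8}). We use instead the Euclidean distance in the cone over the building, and call $X$ {\it regular} if the inclusion extends to an isometry of convex hulls. Regularity is equivalent to a condition on pairs of points with a common neighbour (Theorem \ref{th1}). This condition holds automatically, unless the node of $X$ is a branch node and $Y$ has type $\ty{E}_{7,7}$, $\ty{E}_{8,7}$ or $\ty{E}_{8,8}$ (Theorem \ref{th2}). None of these three types can be removed (Proposition \ref{prop-ex}). If both diagrams are simply laced, then the regular subspaces are orbits of subsystem subgroups, and their conjugacy classes can be read off from the root system (Theorem \ref{th3}).

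The proof of Theorem \ref{th1} passes from the vertex figures of a polytope to the polytope itself, in the spirit of Cauchy's rigidity theorem. Its main step is a polygonal form of the equality case in Fenchel's theorem, cf.\ \cite{AlB}. We also use Kirszbraun's theorem in the version of Lang and Schroeder \cite{LS}.

We do not classify the irregular subspaces of the three exceptional geometries. Nor do we treat $X$ with a node on a multiple bond, where Theorem \ref{th2} is false (Remark \ref{rem-double}). Some of the papers cited above include such nodes, or embeddings whose images are not subspaces; those results are not special cases of ours.

\section{Basic notions and constructions}

\subsection{Buildings and their cones}
Buildings are spherical and, unless stated otherwise, thick. We exclude generalized $m$-gons with $m>4$. The irreducible buildings then have types $\ty{A}_n$, $\ty{C}_n$ (not distinguished from $\ty{B}_n$), $\ty{D}_n$, $\ty{E}_n$ and $\ty{F}_4$. Nodes are numbered as in Bourbaki. We refer to \cite{AB,BH,KL} for this subsection.

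The Euclidean cone $C(\Delta)$ over a building $\Delta$ is a complete CAT(0) space. We denote its apex by $o$ and the {\it squared} distance by $D$. Cones over chambers and apartments are again called chambers and apartments. An apartment $A$ is a Euclidean space with an action of the Weyl group. For every $u\in A$ there is a type-preserving $1$-Lipschitz {\it retraction} onto $A$ which preserves the distances from $u$. Every point has a neighbourhood isometric to a neighbourhood of the apex in its tangent cone.

If $\gamma$ is a geodesic of speed $\ell$, then $D(u,\gamma(t))-\ell^2t^2$ is convex in $t$. In particular, the midpoint $m$ of $[p,q]$ satisfies
\begin{equation}\label{eq-mid}
D(u,m)\le \tfrac12D(u,p)+\tfrac12D(u,q)-\tfrac14D(p,q),
\end{equation}
with equality if $u,p,q$ lie in an apartment. The distance between two geodesics is a convex function of the parameter. We need two further results.
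\begin{enumerate}
\item[(C1)] A $1$-Lipschitz map from a subset of a Euclidean space to a complete CAT(0) space has a $1$-Lipschitz extension to the whole Euclidean space \cite{LS}.
\item[(C2)] A convex subset of a spherical building which is isometric to a convex subset of a unit sphere lies in an apartment \cite[Proposition 3.9.1]{KL}.
\end{enumerate}

\subsection{Grassmannians}
Let $\Delta$ be irreducible and let $j$ be a node of its diagram. The points of the Grassmannian $X=X(\Delta,j)$ are the vertices of type $j$. A line consists of all points completing a given panel of cotype $j$ to a chamber. The {\it rank} of $X$ is the rank of $\Delta$, and its type is written $\ty{A}_{n,j}$, $\ty{C}_{n,j}$ and so on. We call $X$ {\it admissible} if $j$ lies on no multiple bond. Collinear points are understood to be distinct, and $x^\perp$ consists of $x$ and the points collinear with $x$.

We place the points of $X$ on their rays in $C(\Delta)$, all at the same distance from $o$, so that collinear points are at distance $1$. For an apartment $A$, the set $A\cap X$ is an orbit of the Weyl group, called an {\it apartment of $X$}. Its convex hull $P_A$ is a polytope whose edges join the collinear pairs. The union $P(X)$ of all $P_A$ is convex, and $P(X)\cap A=P_A$.

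The edge vectors of $P_A$ are roots of length $1$ in a crystallographic root system, so $D$ is integer valued on $X$. If $x\ne y$ are vertices, then $y-x=\sum c_ee$, where $c_e\ge0$ and $e$ runs over the edge vectors at $x$. Since $(x,e)=-1/2$ and $|x|=|y|$, we have $D(x,y)=\sum c_e$. It follows that $D(x,y)=1$ only if $x$ and $y$ are collinear.

Parabolic subspaces will be called {\it faces}. A face is the Grassmannian of a connected subdiagram containing $j$, and the induced metric is its own metric. Its apartments are the vertex sets of faces of the polytopes $P_A$. They have a common barycentre, the {\it centre} of the face. An apartment containing the centre meets the face in one of its apartments. The centres of nested faces lie in a common chamber.

\begin{lemma}\label{lem-line}
Let $A$ be an apartment containing two points $v,v'$ of a line $L$, and let $H$ be the set of points of $A$ at least as close to $v$ as to $v'$. For every $v''\in L\setminus\{v\}$ there is an apartment containing $H$ and $v''$. Consequently, for every $u\in C(\Delta)$ the function $D(u,\cdot)$ attains its maximum on $L$ at all points of $L$ with at most one exception.
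\end{lemma}

\begin{proof}
The set $H$ is a half-apartment whose wall contains a panel defining $L$. A half-apartment and a chamber having a panel on its wall lie in an apartment. For the second statement, choose $A$ through $u$ and the centre of $L$, and name $v,v'$ so that $u\in H$.
\end{proof}

\subsection{Singular subspaces and symps}
The following facts can be found in \cite{Cohen,Shult}. A subspace is {\it singular} if any two of its points are collinear. A non-empty singular subspace $M$ is a face and a projective space, and its apartments are its bases. We write $\rk M$ for the size of a basis. A collineation between singular subspaces is an isomorphism of their flag complexes, so it extends to an isometry of their convex hulls.

\begin{lemma}\label{lem-sing}
Let $M$ be a singular subspace, $p\in P(M)$ and $u\in C(\Delta)$. Then
$$D(u,p)=\min\Big(\sum_i t_iD(u,v_i)-\sum_{i<k}t_it_k\Big),$$
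where the minimum is taken over all convex combinations $p=\sum t_iv_i$ of bases of $M$. In particular, the distances from $u$ to the points of $M$ determine the distances from $u$ to the points of $P(M)$.
\end{lemma}

\begin{proof}
Each of these expressions is at least $D(u,p)$ by convexity. Equality holds in an apartment containing $u$ and a chamber through $p$ and the centre of $M$.
\end{proof}

Two non-collinear points are {\it special} if they have exactly one common neighbour, and {\it symplectic} if they have more. A symplectic pair lies in a unique face which is a polar space. Such faces are called {\it symps}. A symp contains the common neighbours of any two of its non-collinear points, and it is the smallest subspace with this property containing the given pair. Distinct symps meet in a singular subspace. An apartment of a symp of rank $r$ is a {\it frame} $c\pm v_1,\dots,c\pm v_r$, where $c$ is the centre and the $v_l$ are orthogonal vectors with $|v_l|^2=1/2$. Thus $c$ is the midpoint of every non-collinear pair in the symp.

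\begin{lemma}\label{lem-symp}
Let $\Xi$ be a symp with centre $c$, and let $a$ be a point outside $\Xi$. Then $D(a,c)\ge1$. Equality holds if there are non-collinear $v,z\in\Xi$ with $D(a,v)=1$ and $D(a,z)=2$. If $D(a,c)=1$, then:
\begin{enumerate}
\item[{\rm(1)}] in any apartment through $a$ and $c$, the point $a$ is collinear with exactly one point of each pair $c\pm v_l$, and $(a-c,v_l)=\pm1/4$;
\item[{\rm(2)}] these points span the maximal singular subspace $U(a):=a^\perp\cap\Xi$ of $\Xi$;
\item[{\rm(3)}] $D(a,w)\le2$ for all $w\in\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In such an apartment, $2D(a,c)+1=D(a,c+v_l)+D(a,c-v_l)$. The two summands are positive integers, and they are not both $1$ since $a\notin\Xi$. This gives $D(a,c)\ge1$ and (1). The criterion for equality follows from \eqref{eq-mid}. The subspace $a^\perp\cap\Xi$ is singular, which gives (2). For (3), use the retraction preserving the distances from $a$.
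\end{proof}

\subsection{Point residues}\label{sec-res}
The tangent cone at $x\in X$ is $\mathbb R\times C(\Delta_x)$, where $\Delta_x$ is the residue of $x$. The unit tangent vectors of the lines through $x$ all have the same first coordinate, so they define a subset $X_x\subset C(\Delta_x)$. It is the product of the Grassmannians of the components of $\Delta_x$ at the neighbours $i$ of $j$. The factor at $i$ is scaled by $\sqrt2$ if the bond $ij$ is double. The {\it lines} of $X_x$ are the lines in the unscaled factors; they are the pencils of lines in the planes through $x$. Lemma \ref{lem-sing} holds in such products as well.

Let $a,b$ lie on distinct lines through $x$ and differ from $x$. Take an apartment through $x$ and the centres of both lines. Applying Lemma \ref{lem-line} twice, we get an apartment through $x,a,b$. Hence $D(a,b)$ equals the squared distance between $xa$ and $xb$ in $X_x$, and it is $1$, $2$ or $3$. If it is $2$, then reflection along the edge $[x,a]$ sends $b$ to a second common neighbour. So these three values correspond to collinear, symplectic and special pairs.

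For admissible $X$ of rank at least $2$, the diagram shows that $X_x$ has one of the following forms, up to diagram symmetries.
\begin{enumerate}
\item[(R1)] A projective space, a polar space, or a geometry of type $\ty{A}_{m,2}$, $\ty{A}_{m,3}$, $\ty{D}_{m,m}$, $\ty{E}_{6,1}$ or $\ty{E}_{7,7}$. These have no special pairs, and all except the generalized quadrangles are admissible.
\item[(R2)] A dual polar space of rank $3$. This happens for $\ty{F}_{4,1}$ and $\ty{F}_{4,4}$.
\item[(R3)] $M\times Z$, where $M$ is a projective space and $Z$ is a projective space, a product of two projective spaces, a polar space, or of type $\ty{A}_{m,2}$, $\ty{D}_{5,5}$ or $\ty{E}_{6,1}$. Any two non-collinear points of $Z$ are symplectic.
\end{enumerate}
Here $Z$ is a product of two projective spaces exactly when $j$ is a branch node. The symps through $x$ correspond to the symps of $X_x$, where a product of lines from two different factors counts as a symp.

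In particular, $X_x$ is connected. So any two lines of an admissible Grassmannian are joined by a chain of lines in which consecutive ones are coplanar. Therefore an injection of an admissible Grassmannian in a product, sending lines onto lines, has its image in a single fibre.

\section{Main results}
From now on $X=X(\Delta,j)$ and $Y=X(\Delta',j')$. A {\it subspace embedding} $f:X\to Y$ is an isomorphism of $X$ onto a subspace of $Y$. In other words, it is an injection which sends lines onto lines and non-collinear points to non-collinear points. It sends symplectic pairs to symplectic pairs, and special pairs to special or symplectic pairs. We call $f$, and also its image, {\it regular} if $f$ extends to an isometric embedding $F:P(X)\to C(\Delta')$.

Since $P(X)$ is a neighbourhood of $o$, a regular embedding induces an isometry of $\Delta$ onto a convex subset of the space of directions at $F(o)$.

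\begin{theorem}\label{th1}
Let $X$ be admissible. A subspace embedding $f:X\to Y$ is regular if and only if it sends special pairs to special pairs. In this case, it sends every apartment of $X$ into an apartment of $Y$.
\end{theorem}

Embeddings satisfying this condition are called isometric in \cite{NPV}. The next theorem shows that the condition can almost always be dropped.

\begin{theorem}\label{th2}
Let $X$ be admissible. Every subspace embedding $X\to Y$ is regular, except possibly when $X$ has type $\ty{D}_{n,n-2}$ or $\ty{E}_{n,4}$ and, at the same time, $Y$ has type $\ty{E}_{7,7}$, $\ty{E}_{8,7}$ or $\ty{E}_{8,8}$.
\end{theorem}

\begin{prop}\label{prop-ex}
Over $\mathbb C$, each of the geometries $\ty{E}_{7,7}$, $\ty{E}_{8,7}$, $\ty{E}_{8,8}$ contains an irregular subspace of type $\ty{D}_{4,2}$.
\end{prop}

\begin{rem}\label{rem-double}{\rm
Admissibility is needed in Theorem \ref{th2}. The dual polar space of a parabolic quadric of rank $3$ has the spin embedding in a $7$-dimensional projective space, in which every quad is the symplectic quadrangle of a $3$-dimensional subspace. The lines of the quadric correspond to the lines of the dual polar space. This gives a subspace embedding of $\ty{C}_{3,2}$ in $\ty{A}_{7,2}$. The first geometry has special pairs and the second has none.
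}\end{rem}

Now let $\Phi$ be an irreducible simply laced root system with Weyl group $W$ and $(\alpha,\alpha)=2$ for all roots. Let $G$ be the adjoint Chevalley group of type $\Phi$ over a field $K$, generated by the root subgroups $U_\alpha$, and let $\Delta'$ be its building. All buildings of types $\ty{D}_n$ and $\ty{E}_n$ are of this form \cite{Tits}. We multiply distances by $\sqrt2$, so that the standard apartment of $Y$ is the orbit $W\lambda$ of a fundamental weight $\lambda$.

An irreducible root subsystem $\Psi\subset\Phi$ is {\it adapted} to $\lambda$ if it has a base $\beta_1,\dots,\beta_n$ such that $(\lambda,\beta_k)=1$ for one index $k$ and $(\lambda,\beta_i)=0$ for $i\ne k$. We put
$$G_\Psi=\langle U_\beta:\beta\in\Psi\rangle,\qquad X(\Psi)=G_\Psi\lambda\subset Y.$$

\begin{theorem}\label{th3}
If $\Psi$ is adapted to $\lambda$, then $X(\Psi)$ is a regular subspace, isomorphic to the Grassmannian over $K$ defined by $\Psi$ and the node $k$. Every regular subspace of $Y$ of simply laced type is $G$-conjugate to some $X(\Psi)$. The subspaces $X(\Psi)$ and $X(\Psi')$ are $G$-conjugate if and only if $\Psi$ and $\Psi'$ are conjugate under the stabilizer of $\lambda$ in $W$.
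\end{theorem}

Theorems \ref{th2} and \ref{th3} give the following Witt-type theorem.

\begin{cor}
Let $Y$ be as in Theorem \ref{th3} and let $X$ be of simply laced type. Suppose that the node of $X$ is not a branch node, or that the type of $Y$ is none of $\ty{E}_{7,7}$, $\ty{E}_{8,7}$, $\ty{E}_{8,8}$. Then every subspace of $Y$ isomorphic to $X$ is $G$-conjugate to some $X(\Psi)$. In particular, these subspaces form finitely many $G$-orbits.
\end{cor}

\begin{exmp}\label{ex-E8}{\rm
For $\ty{E}_{8,8}$, the weight $\lambda$ is a root, so the fundamental weight of $\Psi$ at $k$ has squared length at most $2$. Projecting the roots on the subsystems $\ty{A}_7$ (two classes), $\ty{A}_8$, $\ty{D}_7$, $\ty{D}_8$, $\ty{E}_6$, $\ty{E}_7$ shows which weights occur. Up to diagram symmetries, the proper regular subspaces of simply laced type have the types
$$\ty{A}_{m,k},\ \ty{D}_{m,1}\ (m\le7),\quad \ty{A}_{8,3},\quad \ty{D}_{m,2},\ \ty{D}_{m,m}\ (m\le8),\quad \ty{E}_{6,1},\ \ty{E}_{6,2},\ \ty{E}_{7,1},\ \ty{E}_{7,7}.$$
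Points at graph distance $3$ in the subspace $\ty{A}_{8,3}$ are special in $\ty{E}_{8,8}$. So a regular embedding need not preserve the graph distance.
}\end{exmp}

\section{Proof of Theorem \ref{th1}}

\subsection{Polytopes in CAT(0) spaces}
Let $C$ be a complete CAT(0) space. A map from the vertex set of a polytope to $C$ is {\it flat} if it extends to an isometric embedding of the polytope. The extension is unique, since geodesics are unique. Interiors of polytopes are relative interiors.

\begin{lemma}\label{lem-rect}
Every distance preserving map from the vertex set of a rectangle to $C$ is flat.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be the images, in cyclic order, and let $m$ be the midpoint of $[a,c]$. By \eqref{eq-mid}, the distances from $m$ to $b$ and $d$ are at most half the diagonal. By the triangle inequality, they are equal to it. So the triangle $abc$ is flat, with a right angle at $b$. The same holds at the other vertices, and the Flat Quadrilateral Theorem applies \cite[II.2.9--II.2.11]{BH}.
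\end{proof}

\begin{lemma}\label{lem-two}
Let $F_0,F_1:P\to C$ be isometric embeddings of a polytope, and put $g(p,q)=D(F_0(p),F_1(q))-|p-q|^2$. If $g\le\delta$ on all pairs of vertices and $g=\delta$ on one pair of interior points, then $g=\delta$ everywhere.
\end{lemma}

\begin{proof}
The function $g$ is convex in each variable, so $g\le\delta$. A convex function attaining its maximum at an interior point is constant. Apply this to each variable in turn.
\end{proof}

\begin{lemma}\label{lem-prod}
Let $P_1,P_2$ be polytopes with vertex sets $V_1,V_2$. Every distance preserving map from $(V_1\times P_2)\cup(P_1\times V_2)$ to $C$ extends to an isometric embedding of $P_1\times P_2$.
\end{lemma}

\begin{proof}
Let $F$ be a $1$-Lipschitz extension, given by (C1). Fix $w\in V_2$ and let $\sigma$ be the nearest point projection onto the convex set $F(P_1\times\{w\})$, which we identify with $P_1$. For $q\in P_2$, the map $p\mapsto\sigma F(p,q)$ is $1$-Lipschitz and fixes $V_1$. It is therefore the identity, because a point of a polytope cannot be moved without increasing its distance to some vertex. So $F$ is isometric on every $P_1\times\{q\}$, and similarly on every $\{p\}\times P_2$. Now apply Lemma \ref{lem-two} to $F(p,\cdot)$ and $F(p',\cdot)$ with $\delta=|p-p'|^2$.
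\end{proof}

\begin{lemma}\label{lem-fenchel}
Let $P$ be a polytope of dimension $n\ge3$. Suppose that $F:\partial P\to C$ preserves the Euclidean distance on every facet, and on a neighbourhood in $\partial P$ of every vertex. Then $F$ extends to an isometric embedding of $P$.
\end{lemma}

\begin{proof}
Let $p$ be an interior point of an $(n-2)$-face $R$, and let $w_1,w_2$ be unit vectors pointing from $p$ into the two facets through $R$. Choose an interior point $p'$ of $R$ close to a vertex. For small $\varepsilon$, the segments $[p',p]+\varepsilon w_i$ lie in these facets, so their images are geodesics. The distance between these geodesics is convex, and it equals $\varepsilon|w_1-w_2|$ near the initial points. So it is at least $\varepsilon|w_1-w_2|$ at the terminal points. Thus $F$ does not decrease the angle between $w_1$ and $w_2$ at $p$.

Let $p,q$ be interior points of distinct facets, in general position. Some plane through them misses all faces of dimension less than $n-2$. It meets $P$ in a convex polygon. Add $p$ and $q$ to its vertices, and denote the vertices in cyclic order by $p_0=p,p_1,\dots,p_{m-1}$ and the angles by $\theta_i$. The map $F$ is isometric on the sides and does not decrease the angles. After moving $p$ slightly along its side, we have $F(p_0)\ne F(p_i)$ for $i\ne0$.

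Lay out in the plane the comparison triangles for $F(p_0),F(p_i),F(p_{i+1})$, where $1\le i\le m-2$, glued consecutively along their common sides. Let $\tilde\theta_i$ be the total angle at the $i$-th vertex. The triangle inequality for angles and the CAT(0) condition give $\tilde\theta_i\ge\theta_i$. Both families of angles have sum $(m-2)\pi$, so $\tilde\theta_i=\theta_i$ for all $i$. Hence the new polygon is congruent to the original one, and $F$ preserves the distance between $p$ and $q$.

By continuity, $F$ preserves distances on $\partial P$. Extend it by (C1). The extension is isometric on every chord with endpoints in $\partial P$, and any two points of $P$ lie on such a chord.
\end{proof}

\begin{lemma}\label{lem-cone}
Let $\varphi$ be an isometric embedding of a polytope $P\subset\mathbb R^N$ in the cone over a spherical building, not necessarily thick. Then $|\varphi(p)|^2-|p|^2$ is affine on $P$. If it vanishes on the vertices, then $\varphi$ extends by homogeneity to an isometric embedding of the cone spanned by $P$, whose image lies in an apartment.
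\end{lemma}

\begin{proof}
Every segment lies in an apartment, so the two squared norms have the same second derivative along segments. If they coincide, then $\varphi$ preserves the angles at the apex. The last assertion follows from (C2).
\end{proof}

\subsection{Flatness on apartments}
A regular embedding preserves $D$, and hence preserves special pairs. Conversely, suppose that $f$ preserves special pairs. We prove by induction on the rank $n$ of $X$ that $f$ is flat on every apartment. For $n\le2$, the geometry $X$ is a line or a projective plane, and the statement holds because its image is a singular subspace.

Let $n\ge3$, $x\in X$ and $y=f(x)$. The induced map $h:X_x\to Y_y$ sends lines onto lines. By Subsection \ref{sec-res}, it preserves distances.

\begin{lemma}\label{lem-local}
The map $h$ is flat on every apartment of $X_x$.
\end{lemma}

\begin{proof}
First consider the restriction of $h$ to a fibre of one factor of $X_x$. If the factor is admissible, then the image lies in a fibre of $Y_y$, and the inductive hypothesis applies. If the factor is a generalized quadrangle, then its polytopes are squares and Lemma \ref{lem-rect} applies. This settles (R1).

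In case (R2) the polytopes are cubes. Two opposite squares have isometric extensions $F_0,F_1$. A pair of parallel diagonals of these squares spans a flat rectangle, so the function $g$ of Lemma \ref{lem-two} equals $1$ at the pair of centres. Hence $g=1$ everywhere. By Lemma \ref{lem-rect}, any two of the segments $[F_0(p),F_1(p)]$ bound a flat rectangle. These segments give the required extension to the cube.

Consider $M\times Z$ as in (R3), and a polytope $P_1\times P_2$ of this product. For every $m\in M$, the restriction of $h$ to $\{m\}\times Z$ gives an isometric embedding $F_m$ of $P_2$. If $Z$ is a single factor, this was shown above. If $Z$ is a product of two projective spaces, it follows from the present argument applied first to that product.

The polytope $P_2$ has two simplicial faces which do not lie in a common facet. If $P_2$ is a simplex, take $P_2$ twice. If it is a product of two simplices, take a fibre in each direction. In the remaining cases it has a simplicial facet, and we take this facet and a vertex outside it. Let $p,q$ be the barycentres of the two faces. The midpoint of $[p,q]$ is interior to $P_2$.

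Applying Lemma \ref{lem-sing} twice, we see that $h$ preserves the distances between the convex hulls of any two singular subspaces. So for $m\ne m'$, the points $F_m(p)$, $F_m(q)$, $F_{m'}(q)$, $F_{m'}(p)$ have the distances of a rectangle. Lemmas \ref{lem-rect} and \ref{lem-two} give
$$D(F_m(u),F_{m'}(u'))=1+|u-u'|^2\qquad\text{for all }u,u'\in P_2.$$
In particular, for every vertex $w$ of $P_2$, the point $F_m(u)$ has the correct distances to all points of the singular subspace $h(M\times\{w\})$. By Lemma \ref{lem-sing}, it has the correct distances to the convex hull of this subspace. Thus $h$ extends to a distance preserving map on $(V_1\times P_2)\cup(P_1\times V_2)$, and Lemma \ref{lem-prod} gives the claim.
\end{proof}

Let $P=P_A$. The facets of $P$ belong to admissible faces of rank $n-1$, so $f$ is flat on each of them. The extensions agree on intersections and define $F:\partial P\to C(\Delta')$.

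Let $x$ be a vertex of $P$. By Lemmas \ref{lem-local} and \ref{lem-cone}, the tangent cone of $P$ at $x$ embeds isometrically in the tangent cone at $f(x)$, with edges going to the corresponding edges. This gives an isometric embedding of a neighbourhood of $x$ in $P$. It agrees with $F$ on the edges near $x$, and hence on the facets near $x$. By Lemma \ref{lem-fenchel}, $F$ extends to an isometric embedding $F_A$ of $P_A$. This completes the induction.

The function $|F_A(p)|^2-|p|^2$ is affine and constant on the vertices, so it equals $|F_A(o)|^2$ everywhere. Place $P_A$ at height $|F_A(o)|$ in $A\times\mathbb R$. Lemma \ref{lem-cone} then shows that $F_A(P_A)$ lies in an apartment.

\subsection{Gluing}\label{sec-glue}
Call two apartments {\it adjacent} if they meet in a half-apartment. Any two apartments $A,B$ containing a point $p$ are joined by a chain of adjacent apartments containing $p$. Indeed, using an intermediate apartment, we may assume that $A\cap B$ contains a chamber through $p$. If $A\ne B$, some chamber of $B$ outside $A$ shares a panel with a chamber of $A\cap B$. By convexity, $A\cap B$ lies in a half-apartment of $A$ whose wall contains this panel. That half-apartment and the first chamber lie in an apartment adjacent to $A$, which has more chambers in common with $B$.

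Suppose that $A\cap B$ is a half-apartment $H$. An edge of $P_A$ crossing the wall of $H$ is bisected by it. So every extreme point of $H\cap P(X)$ is a point of $X$ or the centre of a line. The maps $F_A$ and $F_B$ agree at these points, and hence on $H\cap P(X)$.

Therefore, the maps $F_A$ define a single map on $P(X)$. It is isometric, since any two points lie in a common apartment. Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2} and Proposition \ref{prop-ex}}
Suppose that $f$ is irregular. We identify $X$ with its image, and $D$ now refers to the metric of $C(\Delta')$. By Theorem \ref{th1}, some special pair of $X$ has $D=2$. We call such a pair {\it collapsed}. Let $x$ be its common neighbour in $X$.

The residue $X_x$ is not of the form (R1). If it were a generalized quadrangle, then $X$ would be a polar space and would have no special pairs. In the other cases, $X_x$ embeds as a subspace in a fibre of $Y_x$, and this embedding preserves distances by Theorem \ref{th1}.

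\subsection{Parallel symps}
Let $Q_0,Q_1$ be symps of $X$ through $x$, with disjoint residues $R_0,R_1\subset X_x$. We call them {\it parallel at $x$} if the following conditions hold.
\begin{enumerate}
\item[(P1)] Every point $\alpha$ of one residue is collinear with exactly one point $\alpha'$ of the other, and $\alpha\mapsto\alpha'$ is an isomorphism.
\item[(P2)] Points $\alpha\in R_0$ and $\zeta\in R_1$ correspond to special pairs of $X$ exactly when $\zeta\notin\alpha'^{\perp}$.
\item[(P3)] If $\alpha,\beta\in R_0$ are non-collinear, then no point of the line $\alpha\alpha'$ is equal to or collinear with a point of $\beta\beta'$.
\end{enumerate}
There are parallel symps each containing one point of our collapsed pair. In case (R3), the pair corresponds to points $(m_0,q_0)$, $(m_1,q_1)$, where $m_0\ne m_1$ and $q_0,q_1$ lie in a symp $R$ of $Z$ and are non-collinear. We take $R_i=\{m_i\}\times R$. In case (R2), it corresponds to two disjoint planes of a polar space of rank $3$. We choose non-collinear points $p_0,p_1$, one in each plane, and let $R_i$ consist of the planes through $p_i$. Conditions (P1)--(P3) are immediate in both cases.

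In Lemmas \ref{lem-all}--\ref{lem-T}, $Q_0$ and $Q_1$ are any parallel symps joined by a collapsed pair in this way. Let $\Xi_i$ be the symp of $Y$ containing $Q_i$, let $c_i$ be its centre, and let $r$ be the rank of $\Xi_1$. Put $Q_i^x=(Q_i\cap x^\perp)\setminus\{x\}$.

For $a\in Q_0^x$, the set $a^\perp\cap Q_1$ is singular, so by (P1) it is a line $\ell_a$ through $x$. It does not meet every line of $Q_1$, and therefore $a\notin\Xi_1$. The same holds with $0$ and $1$ interchanged.

\begin{lemma}\label{lem-all}
We have $D(a,c_1)=D(z,c_0)=1$ for all $a\in Q_0^x$ and $z\in Q_1^x$.
\end{lemma}

\begin{proof}
If $(a,z)$ is collapsed, then both equalities hold by Lemma \ref{lem-symp}. By part (3) of that lemma, every special pair in $Q_0^x\times Q_1^x$ containing $a$ or $z$ is then collapsed. Any two points of $R_1$ have a common non-collinear point, since lines have at least three points. By (P2), the first equality spreads to all of $Q_0^x$. The second follows symmetrically.
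\end{proof}

\begin{lemma}\label{lem-centres}
We have $D(c_0,c_1)=1/2$.
\end{lemma}

\begin{proof}
Take non-collinear $a_0,b_0\in Q_0^x$, and points $a_1\in\ell_{a_0}$, $b_1\in\ell_{b_0}$ distinct from $x$. Then $c_i$ is the midpoint of $[a_i,b_i]$. Consider the lines $L_a=a_0a_1$ and $L_b=b_0b_1$. By (P3), $D\ge2$ on $L_a\times L_b$. By Lemmas \ref{lem-symp} and \ref{lem-all}, $D(a_i,b_k)=2$ for all $i,k$. Lemma \ref{lem-line} shows that $D(a_i,\cdot)=2$ on $L_b$.

Take an apartment containing $a_0$, $b_0$ and the centres of both lines. By Lemma \ref{lem-line}, we can replace its second point on $L_a$ by $a_1$, keeping its two points on $L_b$. In the same way, we then replace its second point on $L_b$ by $b_1$. In the resulting apartment, the unit vectors $a_0-a_1$ and $b_0-b_1$ are orthogonal, and $c_0-c_1$ is half their sum.
\end{proof}

Thus $I=\Xi_0\cap\Xi_1$ is a singular subspace containing $x$. Let $N\subset Q_0^x$ be a line. The lines $\ell_t$, $t\in N$, form the pencil through $x$ in a plane $\pi$ of $Q_1$. Take distinct $a,b\in N$ and put
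$$T=U(a)\cap U(b)\subset\Xi_1.$$
By Lemma \ref{lem-line}, $T\subset U(t)$ for all $t\in N$.

\begin{lemma}\label{lem-T}
We have $I\subset T$, $Q_1\cap x^\perp\subset I^\perp$, $T\cap\pi=\{x\}$ and $Q_1\cap T^\perp=\pi$. Moreover, $\rk T=r-2$ and $\rk I=r-4$.
\end{lemma}

\begin{proof}
If $t\in Q_0^x$ were non-collinear with some $w\in I$, then $c_0$ would be their midpoint. Then \eqref{eq-mid} would give $D(c_0,c_1)\le\frac12+\frac14-\frac12=\frac14$, contrary to Lemma \ref{lem-centres}. So $I\subset T$, and by symmetry $Q_1\cap x^\perp\subset I^\perp$.

We have $T\cap\pi=\ell_a\cap\ell_b=\{x\}$ and $\pi\subset T^\perp$. Hence $T$ and $\pi$ span a singular subspace of $\Xi_1$, and $\rk T\le r-2$.

Take an apartment containing $c_1$ and a chamber through $a$, $c_0$ and the centre of $N$. Each of $c_0,c_1$ is equidistant from all points of $N$, so by Lemma \ref{lem-line} we may assume that the apartment contains $b$. Let $c_1\pm v_l$ be the frame of $\Xi_1$ in it.

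The point $a^-=2c_0-a$ lies in $\Xi_0$, and the parallelogram law gives $D(a^-,c_1)=1$. The common neighbours of $a$ and $a^-$ lie in $\Xi_0$. So if neither of $c_1\pm v_l$ is in $I$, then $a$ and $a^-$ are collinear with different points of this pair, and $(a-a^-,v_l)=\pm1/2$. Each such $l$ contributes $1/2$ to $|a-a^-|^2=2$. There are therefore at most four such $l$, and $\rk I\ge r-4$.

The subspace $T$ is spanned by the frame points collinear with both $a$ and $b$. Let $m$ be the midpoint of $[a,b]$. Then $D(m,c_1)=3/4$, and $(m-c_1,v_l)=0$ whenever neither of $c_1\pm v_l$ is in $T$. Hence $D(m,\cdot)\le5/4$ on all frame points that are not opposite to a frame point of $T$. The retraction preserving the distances from $m$ is $1$-Lipschitz, so it sends every $w\in\Xi_1\cap T^\perp$ to such a point. Thus $D(m,w)\le5/4$.

Now use \eqref{eq-mid}, with equality, in an apartment through $w$ and $m$. It shows that $D(w,t)\le3/2$ for some $t\in N$, so $w$ is collinear with $t$. If $w\in Q_1$, this means that $w\in\ell_t\subset\pi$. Therefore $Q_1\cap T^\perp=\pi$.

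Finally, $R_1$ contains a line disjoint from the one defined by $\pi$. So there is a line $J\subset Q_1^x$ disjoint from $\pi$. It lies in $I^\perp$ and misses $T^\perp$, which forces $\rk T-\rk I\ge2$. All our inequalities are therefore equalities.
\end{proof}

\subsection{The types of $X$ and $Y$}
Since $x\in I$, we have $r\ge5$. Symps of rank at least $5$ occur only in polar Grassmannians $\ty{C}_{n,k}$, $\ty{D}_{n,k}$ with $k\le n-4$, and in $\ty{E}_{n,j'}$ with $j'\in\{1,6,7,8\}$.

In the polar case, the points of an apartment are the vectors $(\pm e_{i_1}\pm\dots\pm e_{i_k})/\sqrt2$. Up to the Weyl group, such a symp has $c_1=(e_1+\dots+e_{k-1})/\sqrt2$ and frame vectors $e_l/\sqrt2$, $l\ge k$. All inner products $(a-c_1,v_l)$ then lie in $\frac12\mathbb Z$, contrary to Lemma \ref{lem-symp}.

So $Y$ has type $\ty{E}_{n,j'}$, where $r=5$ for $j'=1,6$ and $r=j'-1$ for $j'=7,8$. In particular, $\Xi_1$ is a hyperbolic quadric in a $2r$-dimensional vector space $V$ over a field. We identify singular subspaces with their spans in $V$, where $\perp$ denotes orthogonality. By Lemma \ref{lem-T}, $T+\pi$ is a maximal singular subspace.

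\begin{lemma}\label{lem-klein}
The symp $Q_1$ is the Klein quadric of a $6$-dimensional subspace $E\subset V$. Consequently, $j$ is a branch node.
\end{lemma}

\begin{proof}
Extend a basis of $\pi$ by three points of $Q_1$ to three mutually orthogonal hyperbolic pairs, and let $E$ be their span. These six points generate the Klein quadric of $E$, which therefore lies in $Q_1$.

Suppose that $Q_1$ has a further point, and let $E'$ be the span of $E$ and this point. The quadric of $E'$ is parabolic or a cone over the Klein quadric. In both cases the Klein quadric is a maximal subspace of it; in the first case this is the maximality of hyperplanes in a polar space \cite[Chapter 7]{Shult}. So all singular points of $E'$ belong to $Q_1$.

The $6$-dimensional space $x^\perp\cap E'$ is spanned by singular vectors, and hence lies in $I^\perp$. Since $\dim T/I=2$, we get $\dim(T^\perp\cap E')\ge4$. Take a vector $u\in T^\perp\cap E'$ outside $\pi$. If $u\perp\pi$, then $u\in(T+\pi)^\perp=T+\pi$, so $u$ is singular. Otherwise the coset $u+\pi$ contains a singular vector. Either way $Q_1\cap T^\perp\ne\pi$, a contradiction.

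Thus $R_1$ is a grid. By thickness, this happens only in case (R3) with $Z$ a product of two projective spaces.
\end{proof}

The following lemma completes the proof of Theorem \ref{th2}.

\begin{lemma}
We have $r\ne5$.
\end{lemma}

\begin{proof}
In the product $X_x$ of three projective spaces, write $R_i=\{m_i\}\times L_2\times L_3$, with $\pi$ corresponding to $\{m_1\}\times L_2\times\{m_3\}$. Let $L_1$ be the line $m_0m_1$, and let $Q^*$ be the symp with residue $L_1\times L_2\times\{m_3\}$. It is a Klein quadric containing $N$ and $\pi$. One of its two planes through $N$, say $\pi^*$, is disjoint from $\pi$.

Every line $N'$ of $\pi^*$ is collinear with a unique point $x'\in\pi$. The symps $Q^*$ and $Q_1$ correspond to different pairs of neighbours of $j$, so their residues at $x'$ have the same form as at $x$. Hence $N'$ lies in a symp parallel to $Q_1$ at $x'$. The line $N'$ contains a point $t\in N$, and $D(t,c_1)=1$. By Lemma \ref{lem-symp}(3), these parallel symps are joined by a collapsed pair. So Lemma \ref{lem-T} applies to $x'$ and $N'$, with the same plane $\pi$. It gives a subspace $T(N')$, which is the intersection of $U(t)$ and $U(t')$ for any distinct $t,t'\in N'$.

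For every $t\in N'$, the maximal singular subspace $T(N')+\pi$ equals $(U(t)\cap\pi^\perp)+\pi$. Any two lines of $\pi^*$ meet, so this subspace does not depend on $N'$. Write it as $\pi\oplus\Lambda$ with $\Lambda\subset E^\perp$, and fix a non-zero $\alpha\in\Lambda$. Consider the set
$$\mathcal S=\{t\in\pi^*:\alpha\in U(t)\}.$$
For every $N'$ there is $w\in\pi$ with $\alpha+w\in T(N')$. We have $w\in\ell_t$ for some $t\in N'$, and then $\alpha\in U(t)$. So $\mathcal S$ meets every line of $\pi^*$. In particular, it contains two points, and $\alpha\in T(N')$ for the line $N'$ joining them.

On the other hand, $T(N')^\perp\cap E=\pi$, since any larger subspace of $E$ contains singular points outside $\pi$. Hence $T(N')\cap E^\perp$ has codimension $3$ in $T(N')$. As it contains $\alpha$, we get $r-2=\dim T(N')\ge4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-ex}}
Let $V_8=\mathbb C^8$. Under $\mathrm{SL}(V_8)$, the Lie algebra $\mathfrak e_7$ and its $56$-dimensional module decompose as
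$$\mathfrak e_7=\mathfrak{sl}(V_8)\oplus\textstyle\bigwedge^4V_8,\qquad V_{56}=\bigwedge^2V_8\oplus\bigwedge^2V_8^*.$$
The symmetric square of $V_{56}$ is the sum of its Cartan component and $\mathfrak e_7$. Let $\mu$ be the projection on $\mathfrak e_7$. The points of $\ty{E}_{7,7}$ are the solutions of $\mu(v,v)=0$ in the projective space of $V_{56}$ \cite{Li}, and its lines are the projective lines contained in this variety. By equivariance,
$$\mu\big((\xi,\eta),(\xi,\eta)\big)=\big(k_1(\xi\eta)_0,\ k_2\,\xi\wedge\xi+k_3\,{*}(\eta\wedge\eta)\big).$$
Here $(\xi\eta)_0$ is the traceless part of the contraction, and $*$ identifies $\bigwedge^4V_8^*$ with $\bigwedge^4V_8$. We have $k_1\ne0$, because $\mu$ is surjective. Also $k_2\ne0$, because $\ty{E}_{7,7}$ contains no projective space of dimension $27$.

Identify $V_8^*$ with $V_8$ by a non-degenerate symmetric form $B$. The points of $\ty{D}_{4,2}$ are given by the bivectors $\xi=u\wedge v$ of totally isotropic planes. Choose $\tau\ne0$ such that the operator $k_2+\tau^2k_3{*}$ on $\bigwedge^4V_8$ is invertible, and put $f(\xi)=(\xi,\tau\xi)$. As a skew endomorphism, $\xi$ has square zero, and $\xi\wedge\xi=0$. So $f$ maps $\ty{D}_{4,2}$ injectively to $\ty{E}_{7,7}$. Being linear, it sends lines onto lines.

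By polarization, $f(\xi)$ and $f(\xi')$ are collinear if and only if $\xi\wedge\xi'=0$ and $(\xi\xi'+\xi'\xi)_0=0$. The first condition means that $\xi=u\wedge v$ and $\xi'=u\wedge w$. Then $\xi\xi'+\xi'\xi=-2B(v,w)\,u\otimes u$, which is traceless. So the second condition means that $B(v,w)=0$. Together they say that $\xi$ and $\xi'$ are collinear in $\ty{D}_{4,2}$.

Thus $f$ is a subspace embedding. It is irregular, because $\ty{D}_{4,2}$ has special pairs and $\ty{E}_{7,7}$ has none. Finally, $\ty{E}_{7,7}$ is a face of $\ty{E}_{8,7}$, and it is a regular subspace of $\ty{E}_{8,8}$ by Theorem \ref{th3}. Composing $f$ with these inclusions gives the other two examples. The proof of Theorem \ref{th3} below does not use the proposition.

\section{Proof of Theorem \ref{th3}}
Let $A'$ be the standard apartment of $\Delta'$. The group $U_\beta$ fixes its half-apartment $(\cdot,\beta)\ge0$. If $v\in W\lambda$ and $(v,\beta)=1$, then $U_\beta$ is transitive on the points other than $v$ of the line through $v$ and $v-\beta$.

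\subsection{The subspaces $X(\Psi)$}
The stabilizer of $\lambda$ in $G_\Psi$ is the maximal parabolic subgroup corresponding to $\beta_k$. So the points of the Grassmannian of $G_\Psi$ at the node $k$ are in equivariant bijection with $X(\Psi)$. The line through $\lambda$ and $\lambda-\beta_k$ is $\{\lambda\}\cup U_{\beta_k}(\lambda-\beta_k)$ in both geometries, so lines go onto lines.

Every pair of points is $G_\Psi$-conjugate to a pair in $W_\Psi\lambda$, where $W_\Psi$ is the Weyl group of $\Psi$. This set is a translate of the orbit of the $k$-th fundamental weight of $\Psi$. Hence the bijection preserves distances. It is therefore a subspace embedding which preserves special pairs, and it is regular by Theorem \ref{th1}.

\subsection{An apartment determines the subspace}
Let $X\subset Y$ be a regular subspace of simply laced type. We identify $P(X)$ with its image. By Theorem \ref{th1}, after conjugation, some apartment polytope $P$ of $X$ lies in $A'$ and has $\lambda$ as a vertex.

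The edge vectors of $P$ belong to $\Phi$. All roots of an irreducible simply laced system are conjugate, so these vectors form a root subsystem $\Psi$ of the same type as the building of $X$. The reflection of $P$ along an edge with vector $\beta$ is the restriction of $s_\beta$. Thus the vertex set of $P$ is $W_\Psi\lambda$, and $\Psi$ is adapted to $\lambda$.

Fix $\beta\in\Psi$. We call $(w,\beta)$ the {\it level} of $w$, and write $P^+$ for the part of $P$ of non-negative level.

\begin{lemma}\label{lem-level}
If $\gamma\in\Phi$ is non-negative on all vertices of $P$ of level at least $-1$, then it is non-negative on $P$.
\end{lemma}

\begin{proof}
There are vertices of level $-1$, so $\gamma\ne\beta$ and $(\gamma,\beta)\le1$. Suppose that the claim is false. Choose a vertex $w$ with $(\gamma,w)<0$ of the highest possible level $-m$; then $m\ge2$.

Some edge vector $\delta$ at $w$ increases the level. Since $(w,\delta)=-1$, we have $\delta\ne\beta$, and so $(\delta,\beta)=1$. Then $\delta'=\beta-\delta$ lies in $\Psi$, with $(\delta',\beta)=1$ and $(w,\delta')=1-m$. The vertices $w+\delta$ and $s_{\delta'}w=w+(m-1)\delta'$ both have higher level than $w$. The integers $(\gamma,\delta)$ and $(\gamma,\delta')$ have sum at most $1$, so one of them is non-positive. This contradicts the choice of $w$.
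\end{proof}

\begin{lemma}\label{lem-unique}
The apartment polytopes of $X$ containing $P^+$ are precisely the polytopes $uP$ with $u\in U_\beta$.
\end{lemma}

\begin{proof}
Let $[v,v-\beta]$ be an edge of $P$, on a line $L$. Every apartment polytope $P''$ containing $P^+$ contains a point $v''\in L\setminus\{v\}$, and by Lemma \ref{lem-line} every such point occurs. Let $u\in U_\beta$ send $v-\beta$ to $v''$. It suffices to prove that $u^{-1}P''=P$.

There is an isometry $\varphi:P\to u^{-1}P''$ which fixes $P^+$ and $v-\beta$. Let $w$ be a vertex of level $-1$. The point $w+\beta$ and the midpoint of $[w+\beta,w]$ are fixed, so $\varphi(w)$ lies on the line through $w+\beta$ and $w$. The point $v-\beta$ is closer to $w$ than to $w+\beta$. By Lemma \ref{lem-line}, $w$ is the only point of this line at that distance from $v-\beta$. Hence $\varphi(w)=w$.

By Theorem \ref{th1}, $\varphi(P)$ lies in an apartment $A''$. The convex subcomplex $A'\cap A''$ is an intersection of half-apartments of $A'$, and it contains all vertices of $P$ of level at least $-1$. By Lemma \ref{lem-level}, it contains $P$. So $\varphi$ is an isometry between two polytopes in the Euclidean space $A''$ which fixes $P^+$. Since $P^+$ has the same dimension as $P$, the map $\varphi$ is the identity.
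\end{proof}

Suppose that $g\in G_\Psi$ and $gP$ is an apartment polytope of $X$. Apply Lemma \ref{lem-unique} to $g^{-1}X$. It shows that all $guP$, with $u\in U_\beta$ and $\beta\in\Psi$, are apartment polytopes of $X$, and that they include all those adjacent to $gP$. The groups $U_\beta$ generate $G_\Psi$, and any two apartments are joined by a chain of adjacent ones (Subsection \ref{sec-glue}). Therefore the apartment polytopes of $X$ are precisely the $gP$ with $g\in G_\Psi$, and $X=X(\Psi)$.

\subsection{Conjugacy}
Suppose that $gX(\Psi)=X(\Psi')$ for some $g\in G$. Let $P,P'$ be the convex hulls of $W_\Psi\lambda$ and $W_{\Psi'}\lambda$. The isomorphism induced by $g$ extends to an isometry of the two buildings, so it sends apartments to apartments. Multiplying $g$ by an element of $G_{\Psi'}$, we may assume that $gP=P'$ and $g\lambda=\lambda$.

There is a type-preserving isomorphism $gA'\to A'$ fixing the intersection of these apartments, which contains $P'$. Hence $g$ agrees on $P$ with some $w\in W$. Then $w\lambda=\lambda$, and comparing edge vectors gives $w\Psi=\Psi'$. Conversely, if $w\lambda=\lambda$ and $w\Psi=\Psi'$, then any representative of $w$ in $G$ sends $X(\Psi)$ to $X(\Psi')$. Theorem \ref{th3} is proved.

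\begin{thebibliography}{99}

\bibitem{AB}
P. Abramenko, K. S. Brown, {\it Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{AlB}
S. B. Alexander, R. L. Bishop, {\it The Fary--Milnor theorem in Hadamard manifolds}, Proc. Amer. Math. Soc. 126 (1998), 3427--3436.

\bibitem{BC}
R. J. Blok, B. N. Cooperstein, {\it Projective subgrassmannians of polar Grassmannians}, Bull. Belg. Math. Soc. Simon Stevin 17 (2010), 675--691.

\bibitem{BH}
M. R. Bridson, A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Cohen}
A. M. Cohen, {\it Point-line spaces related to buildings}, in: Handbook of Incidence Geometry, North-Holland, 1995, 647--737.

\bibitem{Coop1}
B. N. Cooperstein, {\it Classical subspaces of symplectic Grassmannians}, Bull. Belg. Math. Soc. Simon Stevin 12 (2005), 719--725.

\bibitem{Coop2}
B. N. Cooperstein, {\it Unitary subspaces of unitary Grassmannians}, Innov. Incidence Geom. 15 (2017), 187--205.

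\bibitem{CKS}
B. N. Cooperstein, A. Kasikova, E. E. Shult, {\it Witt-type theorems for Grassmannians and Lie incidence geometries}, Adv. Geom. 5 (2005), 15--36.

\bibitem{DSV}
A. De Schepper, N. S. N. Sastry, H. Van Maldeghem, {\it Buildings of exceptional type in buildings of type $\ty{E}_7$}, Dissertationes Math. 573 (2022).

\bibitem{DV}
A. De Schepper, H. Van Maldeghem, {\it On inclusions of exceptional long root geometries of type $\ty{E}$}, Innov. Incidence Geom. 20 (2023), 247--293.

\bibitem{Kas}
A. Kasikova, {\it A characterization of point shadows of residues in building geometries}, Innov. Incidence Geom. 13 (2013).

\bibitem{KL}
B. Kleiner, B. Leeb, {\it Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem{KP}
M. Kwiatkowski, M. Pankov, {\it Isometric embeddings of polar Grassmannians and metric characterizations of their apartments}, arXiv:1502.02873.

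\bibitem{LS}
U. Lang, V. Schroeder, {\it Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem{Li}
W. Lichtenstein, {\it A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.

\bibitem{NPV}
Y. Neyt, J. Parkinson, H. Van Maldeghem, {\it Uniclass automorphisms of spherical buildings}, arXiv:2403.17443.

\bibitem{PT}
I. Penkov, V. Tsanov, {\it Linear embeddings of grassmannians and ind-grassmannians}, arXiv:2503.19511.

\bibitem{Shult}
E. E. Shult, {\it Points and Lines: Characterizing the Classical Geometries}, Springer, 2011.

\bibitem{Tits}
J. Tits, {\it Buildings of Spherical Type and Finite BN-pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\end{thebibliography}

\end{document}
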